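\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,slashed,enumitem}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Remark}[Def]{Remark}
\newtheorem{Corollary}[Def]{Corollary}
\newtheorem{Step}[Def]{Step}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bra}{\mathopen{<}}
\newcommand{\ket}{\mathclose{>}}
\newcommand{\Sl}{\mathopen{\prec}}
\newcommand{\Sr}{\mathclose{\succ}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathscr{H}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\Rn}{\mathscr{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cl}{\mathsf{c}}
\newcommand{\sxi}{\slashed{\xi}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}
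\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title[Reconstructing Causal Fermion Systems from Local Algebras]
{Reconstructing Causal Fermion Systems and their Haag--Kastler Nets from the Local Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The local algebras of Finster and Oppio are studied in globally hyperbolic spacetimes with Yang--Mills fields and a position-dependent mass matrix. The wave functions are assumed to have a completeness property of Hegerfeldt type, which is verified for Dirac seas on non-compact Cauchy surfaces.
It is proven that the net of local algebras is a complete invariant: every isomorphism of nets comes from an isometry and a gauge transformation which identify the physical wave functions up to a constant. This holds at a fixed regularization length as well as without regularization.
The light rays are characterized exactly by the ranges of the algebras.
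These ranges carry an essentially unique scalar product obeying Einstein causality. It restores the solutions of positive energy and yields the Haag--Kastler net of the Dirac field, while the scalar product of the causal fermion system becomes the quantum state.
Conversely, this net and its state determine the causal fermion system.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A causal fermion system describes spacetime and matter by a measure on a set of finite-rank operators on a Hilbert space~$\H$ (see the textbook~\cite{cfs}). In the standard examples, $\H$ is a Dirac sea, and a point~$x$ is represented by the local correlation operator~$F(x)$ formed of the values of the regularized wave functions at~$x$. Algebraic quantum field theory also describes a physical system by operators, namely by a net of algebras attached to the regions of spacetime~\cite{HK}.

In order to compare the two descriptions, Finster and Oppio~\cite{FO} introduced the {\em local algebras}~$\A_\Omega$ generated by the operators
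\[ A_f = \int f(x)\, F(x)\, d\mu(x) \:,\qquad f \in C^\infty_0(\Omega,\C)\:. \]
For the Minkowski vacuum they found a picture quite unlike a Haag--Kastler net. The algebras do not commute at spacelike separation, each of them is irreducible, and the light cone became visible in the asymptotics as the regularization length~$\varepsilon$ tends to zero. They asked whether, in more general spacetimes, the algebras encode the geometry and the matter fields.

There seems to be little room for such information. The regularized vacuum algebras are irreducible and consist of compact operators, so they all have the same norm closure. We show that the net~$\Omega \mapsto \A_\Omega$ nevertheless determines the entire system, and that it contains a Haag--Kastler net. We work in four-dimensional globally hyperbolic spacetimes with a gauge field and a positive mass matrix. No symmetry, analyticity, smallness or absence of conjugate points is required, and no limit~$\varepsilon \searrow 0$ is taken. The results are as follows.
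\begin{itemize}[leftmargin=2.5em]
\item[(i)] {\em The net determines the system} (Theorem~\ref{thmmain}). Suppose that a homeomorphism~$\varphi$ and a unitary operator~$U$ satisfy~$U \A^1_\Omega U^{-1} = \A^2_{\varphi(\Omega)}$ for all~$\Omega$. Then~$\varphi$ is a smooth isometry. It is covered by a gauge transformation which identifies the gauge fields, the mass matrices and, up to one constant, all physical wave functions. In particular, the net determines the particle content and the regularization.
\item[(ii)] {\em The light cone is sharp} (Theorem~\ref{thmrays}). In a regularized system, a properly embedded line~$\ell \subset M$ is a null geodesic if and only if
\[ \spn \A_{M \setminus \ell}\, \H \neq \spn \A_M\, \H \:. \]
\item[(iii)] {\em The net contains a Haag--Kastler net} (Theorem~\ref{thmproduct}). The dense subspace~$\spn \A_M \H$ of a regularized system has an essentially unique continuous scalar product for which spacelike separated regions are orthogonal. Its completion is the full solution space of the Dirac equation, even if~$\H$ contains only negative energies. This scalar product gives the canonical anti-commutation relations, and the original scalar product of~$\H$ is the two-point function.
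\end{itemize}
We complete the correspondence by showing that the resulting net of observable von Neumann algebras determines the background up to charge conjugation and, together with its state, the causal fermion system (Theorem~\ref{thmHK} and Corollary~\ref{corstate}).

Our starting point is to look at the {\em ranges} of the algebras without taking closures. Hegerfeldt's theorem~\cite{heg}, which causes the irreducibility in~\cite{FO}, then works in our favor: a solution with compactly supported Cauchy data is determined by its negative-energy part, even after regularization. A net isomorphism therefore induces a local map between the full solution spaces. Gaussian beams show that~$\varphi$ is conformal, and Peetre's theorem turns the local map into a differential operator. The ranges alone do not fix this operator. We do so by testing the algebras on high-frequency waves, which separate the generators from their products.

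Let us relate these results to earlier work. Finster and Fischer~\cite{FFcurved} construct causal fermion systems from Hadamard states, which is the direction opposite to~(iii). Extended Hilbert spaces and quantum states are obtained from the causal action principle in~\cite{FKO, FFext, FK}; our construction uses only locality. Connections and curvature are recovered from the spacetime point operators in the limit~$\varepsilon \searrow 0$ in~\cite{FG}. That gauge transformations and isometries give rise to equivalences of causal fermion systems is shown in~\cite{paganini, FPY}, and~(i) is a converse under a much weaker notion of equivalence. Related uniqueness questions for closed Riemannian manifolds are treated in~\cite{FKB}. On the algebraic side, the topology and the causal structure of spacetime were recovered from nets in~\cite{yurtsever, keyl}, and a uniqueness theorem for Poincar\'e covariant nets is proved in~\cite{weiner}. The idea that localization can reside in dense subspaces is familiar from modular localization~\cite{BGL}.

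Section~\ref{secprelim} fixes the setting and verifies our hypotheses for Dirac seas. The light rays are identified in Section~\ref{seclight}, and the Haag--Kastler net is constructed in Section~\ref{secHK}. The reconstruction theorems are stated in Section~\ref{secrigid}, and Section~\ref{secoutlook} discusses what remains open. The longer proofs are collected in the appendices.

\section{Preliminaries} \label{secprelim}
\subsection{The Dirac Equation in Globally Hyperbolic Spacetimes}
By a {\em spacetime}~$(M,g)$ we mean a smooth, connected, time-oriented, globally hyperbolic manifold of signature~$(+,-,-,-)$. We fix a temporal function~$t : M \to \R$ all of whose level sets~$\Sigma_t$ are spacelike Cauchy surfaces~\cite{BS}, referred to as {\em slices}. We write~$J(K) = J^+(K) \cup J^-(K)$. Recall that the causal relation~$\leq$ is closed, and that~$J(K) \cap \{t_0 \leq t \leq t_1\}$ is compact for compact~$K$. A {\em light ray} is the image of an inextendible null geodesic.

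\begin{Def}
A {\bf background} consists of a spacetime and a complex vector bundle~$S \to M$ with the following smooth structures:
\begin{itemize}[leftmargin=2.5em]
\item[{\rm (i)}] an indefinite inner product~$\Sl \cdot | \cdot \Sr$, the spin scalar product;
\item[{\rm (ii)}] a Clifford multiplication~$\xi \mapsto \sxi = \gamma(\xi) = \gamma^j \xi_j$ by symmetric endomorphisms with~$\sxi^2 = g(\xi,\xi)$, such that~$\Sl \cdot | \sxi\, \cdot \Sr$ is positive definite for future-directed timelike~$\xi$;
\item[{\rm (iii)}] a connection~$\nabla$ for which these two structures are parallel;
\item[{\rm (iv)}] a symmetric endomorphism field~$Y$ which commutes with Clifford multiplication and has only positive eigenvalues.
\end{itemize}
The background is {\bf normalized} if~$\tr Y = m \operatorname{rank} S$, where~$m>0$ is a constant which is fixed throughout the paper.
\end{Def}
\noindent
Locally, $S = \mathbb{S} \otimes E$ is the product of the spinor bundle and a Hermitian bundle. The connection on~$E$ is the gauge field, and~$Y$ acts on~$E$ as a mass matrix or Higgs field. The Dirac operator is
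\[ \D = i \gamma^j \nabla_j - Y \:. \]
It is symmetric with respect to~$\bra \phi | \psi \ket := \int_M \Sl \phi | \psi \Sr\, d\mu$, where~$\mu$ is the volume measure.

We use the following standard facts (see~\cite{BGP, dimock, DH}). The Cauchy problem for~$\D\psi=0$ is well-posed for smooth, Sobolev and distributional data, with finite propagation speed. The kernel of the time evolution is smooth near every pair of points which do not lie on a common light ray. Let~$V$ be the space of smooth solutions with compactly supported Cauchy data. The scalar product
\[ (\psi | \psi') = \int_{\Sigma_t} \Sl \psi | \slashed{\nu} \psi' \Sr\, d\mu_{\Sigma_t} \]
on~$V$ (with~$\nu$ the future unit normal) is independent of~$t$. We denote the completion by~$\h \simeq L^2(\Sigma_t,S)$. The causal fundamental solution~$k : C^\infty_0(M,S) \to V$ is normalized by
\begin{equation} \label{green}
(k \phi | \psi) = \bra \phi | \psi \ket \qquad \text{for all distributional solutions~$\psi$}\:.
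\end{equation}
It satisfies~$\supp k\phi \subset J(\supp \phi)$, and~$\|k \phi\| \leq C_K \|\phi\|_{L^2}$ if~$\phi$ is supported in a compact set~$K$. For open~$\Omega \subset M$ we set~$V_\Omega := k\, C^\infty_0(\Omega,S)$.

If~$\eta \in C^\infty_0(\R,\R)$ has integral one, then~\eqref{green} and current conservation give
\begin{equation} \label{source}
\psi = k \big( \eta(t)\, \gamma(dt)\, \psi \big) \qquad \text{for all~$\psi \in V$}\:.
\end{equation}
Choosing the support of~$\eta$ small, we obtain the {\em time slice property}
\begin{equation} \label{slice}
\psi \in V \text{ and } \supp (\psi|_{\Sigma_t}) \subset \Omega \text{ for some~$t$} \qquad \Longrightarrow \qquad \psi \in V_\Omega \:.
\end{equation}

\begin{Def}
An {\bf isomorphism of backgrounds} is an isometry~$\varphi : M_1 \to M_2$ together with a bundle isomorphism~$W : S_1 \to S_2$ covering~$\varphi$ which intertwines~$i\gamma$, $\nabla$ and~$Y$ and preserves the norm of solutions. If~$W$ is anti-linear instead of linear, we speak of a {\bf charge conjugation}.
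\end{Def}
\noindent
An isomorphism preserves the spin scalar product up to a sign, which is negative exactly if~$\varphi$ reverses the time orientation.

\subsection{High-Frequency Solutions}
We need Gaussian beams and geometric optics in the following form.

\begin{Lemma} \label{lemmahf}
The following statements hold.
\begin{itemize}[leftmargin=2.5em]
\item[{\rm (i)}] For every light ray~$\ell$ there are~$\psi_\lambda \in V$, $\lambda \geq 1$, with these properties as~$\lambda \to \infty$. The derivatives of order~$r$ are~$\O(\lambda^r)$, locally uniformly on~$M$. They are~$\O(\lambda^{-n})$ for all~$n$ and all~$r \geq 0$, locally uniformly on~$M \setminus \ell$. At every point of~$\ell$, the norm~$|\psi_\lambda|$ has a positive limit.
\item[{\rm (ii)}] Let~$\theta$ be a real function near~$x$ such that~$\xi := d\theta$ is null and non-zero, and let~$b$ be a section near~$x$ which solves the transport equation
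\begin{equation} \label{transport}
2\, \nabla_\xi b + (\dv \xi)\, b = 0 \:.
\end{equation}
Then there are smooth solutions~$\psi_\lambda$ on~$M$ which near~$x$ have an asymptotic expansion in~$C^\infty$ of the form
\begin{equation} \label{wkb}
e^{-i \lambda \theta}\, \psi_\lambda \sim a_0 + \lambda^{-1} a_1 + \cdots \qquad \text{with} \qquad a_0 = \sxi b \:.
\end{equation}
\end{itemize}
\end{Lemma}
\begin{proof}
Set~$\D_+ = i \gamma^j \nabla_j + Y$. Then~$\D \D_+ = -\nabla^j \nabla_j$ up to terms of order zero. For such an operator the classical construction (see~\cite{ralston}) gives sections~$v_\lambda \sim e^{i \lambda \theta} (b + \lambda^{-1} b_1 + \cdots)$ with~$\D\D_+ v_\lambda = \O(\lambda^{-\infty})$. In case~(i), $v_\lambda$ is supported in a tube around~$\ell$. The imaginary part of~$\theta$ vanishes on~$\ell$ and is positive elsewhere in the tube. Along~$\ell$, the vector~$\xi=d\theta$ is tangential, and~$b$ is a nowhere vanishing multiple of a parallel section, which we choose with~$\sxi b \neq 0$. In both cases let~$\psi_\lambda$ be the solution with the Cauchy data of~$-\lambda^{-1} \D_+ v_\lambda$; in case~(ii) we take these data on the slice through~$x$ and cut them off away from~$x$. By energy estimates, $\psi_\lambda + \lambda^{-1} \D_+ v_\lambda = \O(\lambda^{-\infty})$ locally on~$M$ in case~(i), and near~$x$ in case~(ii).
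\end{proof}

\subsection{Causal Fermion Systems and their Local Algebras}
Let~$(\H, \la \cdot | \cdot \ra)$ be a separable Hilbert space and~$\Psi : \H \to L^2_{\rm loc}(M,S)$ a continuous injective linear map with~$\D \Psi u=0$ for all~$u$. The solutions~$\Psi u$ are the {\em physical wave functions}. For compactly supported~$\phi \in L^2$ we define~$\Psi^* \phi \in \H$ by
\begin{equation} \label{adjoint}
\la \Psi^* \phi | u \ra = \bra \phi | \Psi u \ket \:.
\end{equation}
The {\em fermionic projector} is~$P := -\Psi \Psi^*$.

\begin{Def} \label{defsystem}
The pair~$(\H,\Psi)$ is a {\bf Dirac system} if the following conditions hold:
\begin{itemize}[leftmargin=2.5em]
\item[{\rm (a)}] {\em Completeness:} The smooth physical wave functions are dense in the space of all smooth solutions, with the topology of~$C^\infty(M,S)$.
\item[{\rm (b)}] $P$ maps~$C^\infty_0$ to~$C^\infty$, and its kernel is smooth near all pairs of points which do not lie on a common light ray. Every~$x$ is a limit of points~$y$, spacelike separated from~$x$, for which~$P(x,y)$ is invertible.
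\end{itemize}
The system is {\bf regularized} if all physical wave functions are smooth.
\end{Def}
\noindent
By~(a), the smooth physical wave functions span every fiber of~$S$. If all physical wave functions are smooth, then~(b) follows from~(a). Indeed, the kernel~$P(x,y) = -\Psi(x) \Psi(y)^*$ is then smooth, and~$P(x,x)$ is invertible because the evaluation map~$\Psi(x) : \H \to S_x$ is onto. Without regularization, (b) holds whenever~$P$ is of Hadamard form~\cite{SV}, because the leading singularity at spacelike separation is Clifford multiplication by a spacelike vector.

For a regularized system, the {\em local correlation operators} and the measure of the {\em causal fermion system} are
\[ F(x) = -\Psi(x)^* \Psi(x) \qquad \text{and} \qquad \rho = F_* \mu \:. \]
The smeared operators exist for every Dirac system,
\[ A_f := -\Psi^* f\, \Psi \:,\qquad \la u | A_f v \ra = -\int_M f\, \Sl \Psi u | \Psi v \Sr\, d\mu \:. \]

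\begin{Def}
Following~\cite{FO}, the {\bf local algebra}~$\A_\Omega$ is the $^*$-algebra generated by the~$A_f$ with~$f \in C^\infty_0(\Omega,\C)$. No unit is added, and no closure is taken. An {\bf isomorphism of the nets} of two Dirac systems is a homeomorphism~$\varphi : M_1 \to M_2$ together with a unitary operator~$U : \H_1 \to \H_2$ such that
\[ U \A^1_\Omega\, U^{-1} = \A^2_{\varphi(\Omega)} \qquad \text{for all open~$\Omega \subset M_1$}\:. \]
\end{Def}
\noindent
We stress that~$U$ is not assumed to map generators to generators.

\begin{Remark} \label{remconf} {\em
Let~$\kappa$ be a positive function. By conformal covariance, the replacements~$g \to \kappa^2 g$, $Y \to \kappa^{-1} Y$, $\psi \to \kappa^{-3/2} \psi$ (with the gauge field kept fixed) map solutions to solutions. They preserve~$(\cdot|\cdot)$ and the spaces~$V_\Omega$, and they replace~$A_f$ by~$A_{\kappa f}$. Thus the local algebras do not change, and exactly one~$\kappa$ makes the background normalized. For a constant mass, normalizing means fixing the unit of length. The algebras are also unchanged if one reverses both the time orientation and the sign of~$\Sl \cdot|\cdot \Sr$. }
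\end{Remark}

\subsection{Completeness of the Dirac Sea}
Although a Dirac sea contains only half of the solutions, it is complete in the sense of Definition~\ref{defsystem}.

\begin{Prp} \label{prpcomplete}
Let~$\Sigma_0$ be non-compact. Assume that near~$\Sigma_0$ the background is independent of~$t$ and~$g = dt^2 - g_0$ with a complete metric~$g_0$. Let~$H$ be the Dirac Hamiltonian on~$\Sigma_0$, and let~$\H \subset L^2(\Sigma_0,S)$ be a closed subspace which contains the spectral subspace of~$H$ for some interval~$(-\infty,-\Lambda)$. Given~$\varepsilon \geq 0$, let~$\Psi u$ be the solution with Cauchy data~$e^{-\varepsilon |H|} u$. Then condition~{\rm (a)} holds. For~$\varepsilon>0$, the pair~$(\H,\Psi)$ is a regularized Dirac system.
\end{Prp}
\noindent
See Appendix~\ref{apptech} for the proof.

Hence the regularized and the unregularized vacuum of~\cite{FO} are Dirac systems. In the regularized case one may add any particles and any anti-particles of bounded energy, and switch on arbitrary gravitational, gauge and Higgs fields away from~$\Sigma_0$. Moreover, completeness depends only on the Cauchy data on one slice. It is therefore preserved by the deformation argument of~\cite{FNW}, which carries these Dirac seas to every background with non-compact Cauchy surfaces.

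\section{The Ranges of the Local Algebras} \label{seclight}
\subsection{The Local Subspaces}
For a Dirac system and open~$\Omega \subset M$ we introduce the {\em local subspace}
\[ \H_\Omega := \Psi^*\, C^\infty_0(\Omega,S) \subset \H \:. \]

\begin{Lemma} \label{lemmarange}
The local subspaces have the following properties.
\begin{itemize}[leftmargin=2.5em]
\item[{\rm (i)}] The map~$\iota : \Psi^* \phi \mapsto k \phi$ is a well-defined linear bijection~$\H_M \to V$ with~$\iota(\H_\Omega) = V_\Omega$, and
\begin{equation} \label{pairing}
\la v | u \ra = (\iota v \,|\, \Psi u) \qquad \text{for all~$v \in \H_M$ and~$u \in \H$}\:.
\end{equation}
\item[{\rm (ii)}] $\H_\Omega \subset \spn \A_\Omega \H$, with equality if the system is regularized.
\item[{\rm (iii)}] Every isomorphism of nets satisfies~$U \H^1_\Omega = \H^2_{\varphi(\Omega)}$.
\end{itemize}
\end{Lemma}
\begin{proof}
By~\eqref{green} and~\eqref{adjoint}, $\la \Psi^* \phi | u \ra = (k\phi | \Psi u)$. Hence~$k \phi=0$ implies~$\Psi^* \phi=0$. If conversely~$\Psi^* \phi=0$, then by completeness~$\bra \phi | \psi \ket = 0$ for all smooth solutions~$\psi$. Choosing~$\psi = k\phi$ gives~$k\phi=0$. This proves~(i).

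By a partition of unity, every~$\phi \in C^\infty_0(\Omega,S)$ is a finite sum~$\sum_j f_j\, \Psi u_j$ with~$f_j \in C^\infty_0(\Omega,\C)$. Then~$\Psi^* \phi = -\sum_j A_{f_j} u_j$. If~$\Psi u$ is smooth, then conversely~$A_f u = -\Psi^*(f\, \Psi u)$ lies in~$\H_\Omega$. This proves~(ii), and also~(iii) for regularized systems. The general case of~(iii) is treated in Appendix~\ref{apptech}.
\end{proof}

\subsection{Which Lines are Light Rays?}
By a {\em line} we mean a closed subset of~$M$ which is homeomorphic to~$\R$. This is a purely topological notion, and every light ray is a line.

\begin{Thm} \label{thmrays}
In every Dirac system, a line~$\ell$ is a light ray if and only if~$\H_{M \setminus \ell} \neq \H_M$.
\end{Thm}
\begin{proof}
By Lemma~\ref{lemmarange}~(i) we may work with the spaces~$V_\Omega$.

Let~$\ell$ be a light ray, and assume that~$V_{M \setminus \ell} = V$. Take the beams of Lemma~\ref{lemmahf}~(i), and choose~$\lambda_n \to \infty$ so fast that~$\tilde\psi_n := \lambda_n^n\, \psi_{\lambda_n}$ tends to zero locally uniformly on~$M \setminus \ell$. For every test section~$\phi$ there is~$\phi' \in C^\infty_0(M \setminus \ell,S)$ with~$k\phi = k\phi'$. Hence~$\bra \phi | \tilde\psi_n \ket = \bra \phi' | \tilde\psi_n \ket \to 0$. Let~$\chi \geq 0$ be a test function which equals one near a point of~$\ell$. The Banach--Steinhaus theorem gives~$C$ and~$r$ such that~$|\bra \phi | \tilde\psi_n \ket| \leq C \|\phi\|_{C^r}$ for all~$n$ and all~$\phi$ supported in~$\supp \chi$. We choose~$\phi = \chi\, \gamma(dt)\, \psi_{\lambda_n}$. Since~$|\psi_\lambda|$ is bounded from below on a ball of radius~$\sim 1/\lambda$, we obtain~$\lambda_n^{n-4} \leq C' \lambda_n^r$ for all large~$n$, a contradiction.

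Now let~$\ell$ be a line with~$V_{M \setminus \ell} \neq V$. We first show that~$\ell$ is a causal curve. Let~$N$ be the set of points which have no neighborhood~$O$ with~$V_O \subset V_{M \setminus \ell}$. This is a closed subset of~$\ell$. A partition of unity gives~$V_{M \setminus N} = V_{M \setminus \ell}$, so that~$N$ is not empty. We claim that
\begin{equation} \label{propagate}
J(x) \cap \Sigma_t \cap N \neq \varnothing \qquad \text{for all~$x \in N$ and~$t \in \R$}\:.
\end{equation}
Otherwise, by compactness, $x$ has a neighborhood~$O$ with~$J(O) \cap \Sigma_t \subset M \setminus N$. Then~\eqref{slice} gives~$V_O \subset V_{M \setminus N}$, contradicting~$x \in N$.

Fix~$x \in N$ and consider the families~$(x_t)_{t \in \R}$ with~$x_t$ in the compact set~\eqref{propagate}. The conditions~$x_s \leq x_t$ for~$s<t$ are closed. Any finitely many of them can be met by applying~\eqref{propagate} repeatedly, starting from~$x$. By Tychonoff's theorem, some family meets all of them. It is continuous, because every limit point of~$x_s$ as~$s \to t$ lies in~$J(x_t) \cap \Sigma_t = \{x_t\}$. Its image is a line contained in~$\ell$, and is therefore equal to~$\ell$. Thus~$\ell$ is a causal curve which meets every slice exactly once.

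Suppose that two points~$p,q \in \ell$ do not lie on a common light ray. Let~$\chi_p$ be the operator on~$\h$ which multiplies the Cauchy data on the slice through~$p$ by a smooth function with values in~$[0,1]$, equal to one near~$p$ and supported in a ball of radius~$\delta$. Define~$\chi_q$ likewise, and set~$R = \chi_q \chi_p$. By~\eqref{slice}, the operator
\[ 1-R = (1-\chi_p) + (1-\chi_q)\, \chi_p \]
maps~$V$ into~$V_{M \setminus \ell}$. For small~$\delta$, the operator~$R$ has a smooth, compactly supported kernel between the two slices, which is bounded uniformly in~$\delta$. Hence~$R\, \h \subset V$, and~$\|R\|<1$ if~$\delta$ is small enough. For~$\psi \in V$, the vector~$\psi' = (1-R)^{-1} \psi = \psi + R\psi'$ then lies in~$V$. It follows that~$V = (1-R) V \subset V_{M \setminus \ell}$, a contradiction.

Hence any two points of~$\ell$ lie on a common light ray. Inside a causally convex open subset of a convex normal neighborhood, two such points are not timelike separated, and the only causal curve joining them is the null geodesic. Therefore~$\ell$ is a light ray.
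\end{proof}

The light rays determine the smooth and the conformal structure. We use this classical fact in the following form, which is deduced from~\cite{HKM, malament} in Appendix~\ref{apptech}.

\begin{Lemma} \label{lemmaconf}
Let~$\varphi$ be a homeomorphism between two spacetimes such that~$\varphi$ and~$\varphi^{-1}$ map any two points of a light ray to causally related points. Then~$\varphi$ is a smooth conformal diffeomorphism.
\end{Lemma}

\section{The Haag--Kastler Net of a Causal Fermion System} \label{secHK}
\subsection{The Causal Scalar Product}
The local subspaces of spacelike separated regions are in general not orthogonal in~$\H$; in the Minkowski vacuum they are all dense. We therefore look for another scalar product.

\begin{Def}
A scalar product~$(\cdot|\cdot)'$ on~$\H_M$ is {\bf causal} if
\begin{itemize}[leftmargin=2.5em]
\item[{\rm (i)}] $\H_\Omega$ and~$\H_{\Omega'}$ are orthogonal whenever~$\Omega$ and~$\Omega'$ are spacelike separated, and
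\item[{\rm (ii)}] $\|\Psi^* \phi\|' \leq C_K \|\phi\|_{L^2}$ for all test sections~$\phi$ supported in a compact set~$K$.
\end{itemize}
\end{Def}
\noindent
This notion does not involve the Dirac operator. Spacelike separation is determined by the net, as we saw in the previous section. For a regularized system, (ii) says that the maps~$f \mapsto A_f u$ are locally continuous in the $L^2$-norm of~$f$.

\begin{Thm} \label{thmproduct}
The causal scalar products of a Dirac system are exactly the forms
\[ (v|v')' = (\iota v \,|\, Z\, \iota v') \:, \]
where~$Z$ is a parallel symmetric endomorphism of~$S$ with positive eigenvalues which commutes with Clifford multiplication and with~$Y$. For each of them, the completion of~$\H_M$ is unitarily equivalent to the full solution space~$\h$, in such a way that~$\H_\Omega$ corresponds to~$V_\Omega$. If~$S$ has rank four, the causal scalar product is unique up to a constant.
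\end{Thm}

The proof rests on the following lemma, which is proved in Appendix~\ref{apptech}.

\begin{Lemma} \label{lemmalocal}
Consider two backgrounds on the same spacetime, and let~$T : V_1 \to \h_2$ be real-linear. Assume that on every slice, $T$ does not increase the support of the Cauchy data and is $L^2$-bounded on the data supported in any compact set. Then~$T$ is multiplication by a smooth real-linear bundle map which intertwines~$i\gamma$, $\nabla$ and~$Y$.
\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{thmproduct}]
We identify~$\H_M$ with~$V$. The scalar product~$(\cdot|\cdot)$ is causal by~\eqref{green} and the properties of~$k$. For~$Z$ as in the theorem, $Z^{1/2}$ commutes with~$\D$ and with~$k$, so that it maps every~$V_\Omega$ onto itself. Hence~$(\cdot | Z\, \cdot)$ is causal as well, and~$Z^{1/2}$ gives the unitary equivalence.

Let conversely~$(\cdot|\cdot)'$ be causal. Disjoint compact subsets of a slice have spacelike separated neighborhoods. By~\eqref{slice}, solutions whose data have disjoint supports on some slice are therefore orthogonal. By~\eqref{source}, the form~$(\cdot|\cdot)'$ is $L^2$-bounded on the data supported in a compact set. The Riesz theorem thus gives a linear map~$Z : V \to \h$ with~$(\psi'|\psi)' = (\psi'|Z\psi)$, which satisfies the hypotheses of Lemma~\ref{lemmalocal}. Hence~$Z$ is a parallel endomorphism commuting with~$\gamma$ and~$Y$. It is symmetric with positive eigenvalues because~$(\cdot|\cdot)'$ is a scalar product. In rank four, Schur's lemma shows that~$Z$ is a constant.
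\end{proof}

\subsection{The Commutation Relations and the State} \label{secstate}
Let~$\mathfrak{F}$ be the CAR algebra over the completion of~$\H_M$ with respect to a causal scalar product. By Theorem~\ref{thmproduct}, the choice does not matter up to isomorphism, and we take~$Z=1$. Then~$\mathfrak{F}$ is the $C^*$-algebra generated by elements~$a^*(\psi)$, linear in~$\psi \in \h$, with
\[ \{a(\psi), a^*(\psi')\} = (\psi|\psi') \:,\qquad \{a(\psi),a(\psi')\}=0 \:. \]
The {\em observables} in~$\Omega$ are generated by the products~$a^*(\iota v)\, a(\iota v')$ with~$v,v' \in \H_\Omega$. They commute exactly at spacelike separation, and they satisfy the time slice axiom by~\eqref{slice}. This is the charge-neutral part of the usual Dirac field net~\cite{dimock}. It is independent of the regularization.

The scalar product of~$\H$ plays a different role. Suppose that~$\la v|v \ra \leq (\iota v | \iota v)$ on~$\H_M$. By~\eqref{pairing}, this holds for all systems of Proposition~\ref{prpcomplete}. Then
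\begin{equation} \label{state}
\omega \big( a^*(\iota v)\, a(\iota v') \big) = \la v' | v \ra
\end{equation}
is the two-point function of a quasi-free state~$\omega$ which is invariant under the phase rotations~$a^*(\psi) \mapsto a^*(e^{is} \psi)$. For the unregularized Dirac sea, $\omega$ is the vacuum.

This also explains the non-vanishing commutators found in~\cite{FO}. The operators~$\hat{A}_f := -k f$ on~$\h$ satisfy~$\hat{A}_f \hat{A}_{f'}=0$ if the supports are spacelike separated, and~$\la u | A_f u' \ra = (\Psi u | \hat{A}_f \Psi u')$. Thus commutativity is lost only in the compression to the Dirac sea.

\section{Reconstruction of Geometry and Matter} \label{secrigid}
\subsection{Reconstruction from the Local Algebras}
We come to our main result.

\begin{Thm} \label{thmmain}
Consider two Dirac systems, regularized or not, on normalized backgrounds. Let~$(\varphi,U)$ be an isomorphism of their nets of local algebras. Then~$\varphi$ is a smooth isometry, and there are an isomorphism of backgrounds~$(\varphi,W)$ and a constant~$c>0$ such that
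\begin{equation} \label{main}
\Psi_2\, U = c\, W\, \Psi_1 \:.
\end{equation}
\end{Thm}
\noindent
Appendix~\ref{appmain} is devoted to the proof. Conversely, it is clear that~\eqref{main} makes~$(\varphi,U)$ an isomorphism of nets.

By~\eqref{main}, the fermionic projectors agree up to the gauge transformation and a constant factor. For regularized systems we obtain the following statement.

\begin{Corollary}
Two regularized Dirac systems on normalized backgrounds with isomorphic nets satisfy
\[ F_2 \big( \varphi(x) \big) = \pm c^2\, U F_1(x)\, U^{-1} \qquad \text{for all~$x \in M_1$}\:, \]
where the sign is negative exactly if~$\varphi$ reverses the time orientation. Since~$\varphi$ preserves the volume, $\rho_2$ is the push-forward of~$\rho_1$ under the map~$F \mapsto \pm c^2\, U F U^{-1}$.
\end{Corollary}

\subsection{Reconstruction from the Haag--Kastler Net}
We finally go back from the observables to the causal fermion system. Consider a factor representation of~$\mathfrak{F}$ in which the phase rotations are unitarily implemented. The GNS representation of~\eqref{state} is of this kind~\cite{PS}. A {\em region} is a connected, relatively compact open set. For a region~$\Omega$, let~$\Rn_\Omega$ be the von Neumann algebra generated by the observables in~$\Omega$, and let~$\Rn$ be the union of these algebras. For unit vectors~$\psi$ we set~$n(\psi) = a^*(\psi)\, a(\psi)$.

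\begin{Thm} \label{thmHK}
Consider two such nets on normalized backgrounds. Let~$\varphi : M_1 \to M_2$ be a homeomorphism and~$\alpha : \Rn^1 \to \Rn^2$ a $^*$-isomorphism with~$\alpha(\Rn^1_\Omega) = \Rn^2_{\varphi(\Omega)}$ for all regions~$\Omega$. Then~$\varphi$ is a smooth isometry, and one of the following holds:
\begin{itemize}[leftmargin=2.5em]
\item[{\rm (i)}] There is an isomorphism of backgrounds~$(\varphi,W)$ with~$\alpha(n(\psi)) = n(W\psi)$ for all unit vectors~$\psi \in V_1$.
\item[{\rm (ii)}] There is a charge conjugation~$(\varphi,W)$ with~$\alpha(n(\psi)) = 1-n(W\psi)$ for all unit vectors~$\psi \in V_1$.
\end{itemize}
\end{Thm}
\noindent
This theorem is proved in Appendix~\ref{appHK}. In case~(i) we call~$\alpha$ {\em charge preserving}.

\begin{Corollary} \label{corstate}
Consider two Dirac systems on normalized backgrounds which define states~$\omega_1, \omega_2$ by~\eqref{state}. Suppose that their Haag--Kastler nets in the GNS representations are related by a charge preserving isomorphism with~$\omega_2 \circ \alpha = \omega_1$. Then there is a unitary operator~$U$ with~$\Psi_2 U = W \Psi_1$.
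\end{Corollary}
\begin{proof}
Set~$U = \iota_2^{-1} W \iota_1$. By~\eqref{state}, $U$ preserves the norm of~$\H$. Its domain and range are dense because~$\Psi_1$ and~$\Psi_2$ are injective, so that~$U$ extends to a unitary operator. By~\eqref{pairing},
\[ (W \iota_1 v \,|\, \Psi_2 U u) = \la Uv | Uu \ra = \la v|u \ra = (W \iota_1 v \,|\, W \Psi_1 u) \]
for all~$v \in \H^1_{M_1}$ and~$u \in \H_1$, which gives the result.
\end{proof}

\section{Conclusions and Outlook} \label{secoutlook}
For Dirac systems, the local algebras determine the metric, the gauge and Higgs fields, the occupied states and the regularization. The causal fermion system, its net of local algebras, and the Haag--Kastler net with its state are three descriptions of the same data, up to an overall scale and the choice of the sign of the charge.

Our hypotheses leave several cases open. Massless fields and chiral gauge fields are not covered. A Dirac sea on a compact Cauchy surface is not complete, although the proof of Proposition~\ref{prpcomplete} gives completeness on the domain of dependence of the complement of a point. Most importantly, we assumed as in~\cite{FO} that the regularized wave functions solve the Dirac equation, and the causal action principle played no role. For its minimizers one expects the Dirac equation to hold only approximately. Treating them would require quantitative versions of Theorems~\ref{thmrays} and~\ref{thmproduct}.

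\appendix
\section{Technical Proofs} \label{apptech}

\begin{proof}[Proof of Proposition~\ref{prpcomplete}]
We follow the usual Reeh--Schlieder argument (cf.~\cite{strohmaier}). The operator~$H$ is elliptic and essentially selfadjoint~\cite{chernoff}. For~$\varepsilon>0$ the data~$e^{-\varepsilon|H|} u$ lie in the domain of every power of~$H$ and are therefore smooth.

Let~$\zeta$ be a compactly supported distribution on~$\Sigma_0$ which annihilates the data of all smooth physical wave functions. By the Hahn--Banach theorem, we must show that~$\zeta=0$. By elliptic regularity, $\zeta$ is continuous on the domain of~$(1+H^2)^n$ for large~$n$. Hence~$\zeta = (1+H^2)^n w$ with~$w \in L^2$. The annihilated data include all vectors with bounded spectral support in~$(-\infty,-\Lambda)$. Thus~$w$ has spectral support in~$[-\Lambda,\infty)$, and the distributions
\[ \zeta(z) := (1+H^2)^n\, e^{-izH}\, w \]
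are holomorphic for~$\operatorname{Im} z<0$ and continuous up to the real axis. Since~$\Sigma_0$ is non-compact, finite propagation speed gives a non-empty open set~$O \subset \Sigma_0$ on which~$\zeta(z)$ vanishes for all small real~$z$. By the reflection principle, $\zeta(z)$ vanishes on~$O$ for all~$z$. For~$s>0$, the section~$\zeta(-is)$ is smooth and solves~$(\partial_s^2 - H^2)\, \zeta(-is)=0$. This is an elliptic system with scalar principal symbol on the connected manifold~$(0,\infty) \times \Sigma_0$. A solution of such a system which vanishes on an open set vanishes identically~\cite{aronszajn}. Letting~$s \searrow 0$ gives~$\zeta=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemmarange}~{\rm (iii)}]
We may assume that~$U=1$. By symmetry and a partition of unity, it suffices to show that~$\H^1_O \subset \H^2_{\varphi(O)}$ for all sufficiently small neighborhoods~$O$ of a given point~$x$.

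The points~$y$ which are spacelike separated from~$x$ and for which~$P_1(x,y)$ is invertible form an open set which accumulates at~$x$. The union of the light rays through~$\varphi(x)$ is nowhere dense near~$\varphi(x)$. We can therefore choose such a point~$y$ and neighborhoods~$O \ni x$, $O' \ni y$ for which the kernel of~$P_2$ is smooth on~$\varphi(O) \times \varphi(O')$.

Since~$P_1(x,y)$ is invertible, there are~$v_j \in \H^1_{O'}$ whose wave functions~$\Psi_1 v_j$ form a smooth frame near~$x$. If~$O$ is small, $\H^1_O$ is thus spanned by the vectors~$A^1_f v_j$ with~$f \in C^\infty_0(O,\C)$. By~(ii), $v_j$ lies in~$\spn \A^2_{\varphi(O')} \H$. Hence~$v_j = \Psi_2^* \phi_j$ with~$\phi_j \in L^2$ compactly supported in~$\varphi(O')$, and~$\Psi_2 v_j = -P_2 \phi_j$ is smooth on~$\varphi(O)$. Every generator of~$\A^2_{\varphi(O)}$ therefore maps~$v_j$ into~$\H^2_{\varphi(O)}$. The generators leave this space invariant, because~$P_2$ maps~$C^\infty_0$ to~$C^\infty$. Since~$A^1_f \in \A^2_{\varphi(O)}$, we conclude that~$A^1_f v_j \in \H^2_{\varphi(O)}$.
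\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemmaconf}]
The pairs~$(x,y)$ for which~$y \neq x$ lies on a future-directed null geodesic from~$x$ form a connected set. On this set the continuous function~$t_2(\varphi(y)) - t_2(\varphi(x))$ has no zero. After reversing the time orientation of~$M_2$ if necessary, it is positive, so that~$\varphi(x) \leq \varphi(y)$.

Any two points~$x \leq y$ are joined by at most two future-directed null geodesic segments. Indeed, if~$y \in I^+(x)$, one follows any light ray from~$x$ until it reaches~$J^-(y) \setminus I^-(y)$. Hence~$\varphi$ preserves~$\leq$. In the same way, $\varphi^{-1}$ preserves or reverses~$\leq$, and the second possibility is now excluded. Taking interiors, we get~$\varphi(I^+(x)) = I^+(\varphi(x))$. By the theorem of Hawking, King, McCarthy and Malament~\cite{HKM, malament}, a bijection with this property between strongly causal four-dimensional spacetimes is a smooth conformal diffeomorphism.
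\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemmalocal}]
On every slice, $T$ extends to compactly supported $L^2$-data without increasing supports. By inner regularity, it commutes with multiplication by characteristic functions, so that it is a multiplication operator. Applying~$T$ to solutions which form a local real frame, we obtain a real-linear bundle map~$W \in L^2_{\rm loc}(M)$ with~$T\psi = W\psi$.

Write~$\cl^j = i\gamma^j$ and set~$\tilde{W} = \cl_2(dt)\, W\, \cl_1(dt)^{-1}$. The first-order operator~$\D_2 W - \tilde{W} \D_1$ has distributional coefficients, differentiates only along the slices and annihilates~$V_1$. Since the Cauchy data are arbitrary, the tangential one-jets of suitable solutions form a smooth local frame of the bundle of these jets. Hence all coefficients vanish,
\begin{equation} \label{coeff}
\cl_2^j\, W = \tilde{W} \cl_1^j \qquad \text{and} \qquad \cl_2^j\, \nabla_j W - Y_2 W + \tilde{W} Y_1 = 0 \:.
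\end{equation}
We work in an orthonormal frame. Multiplying the first equation by~$\cl^j_2$ from the left and by~$\cl^j_1$ from the right (without summation) gives~$W \cl_1^j = \cl_2^j \tilde{W}$. Thus~$W_\pm := (W \pm \tilde{W})/2$ satisfy~$\cl_2^j W_\pm = \pm W_\pm \cl_1^j$, and so do their covariant derivatives. The second equation in~\eqref{coeff} becomes
\[ \cl_2^j \nabla_j W_+ \,+\, \cl_2^j \nabla_j W_- \,+\, (W_+ Y_1 - Y_2 W_+) \,-\, (W_- Y_1 + Y_2 W_-) = 0 \:. \]
Since~$\cl^l \cl_l = -4$ and~$\cl^l \cl^j \cl_l = 2\cl^j$, the four terms lie in the eigenspaces of the map~$Q \mapsto g_{ln}\, \cl_2^l\, Q\, \cl_1^n$ for the eigenvalues~$2$, $-2$, $-4$ and~$4$. Therefore each term vanishes. The last term shows that~$W_-=0$, because~$Y_1$ and~$-Y_2$ have disjoint spectra. The third term gives~$W Y_1 = Y_2 W$. Taking the anti-commutator of the first term with~$\cl^l$ gives~$\nabla W=0$. In particular, $W$ is smooth.
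\end{proof}

\section{Proof of the Reconstruction from the Local Algebras} \label{appmain}
Here we prove Theorem~\ref{thmmain}. We identify the Hilbert spaces by~$U$. By Lemma~\ref{lemmarange}~(iii) and Theorem~\ref{thmrays}, both~$\varphi$ and~$\varphi^{-1}$ map light rays to light rays. By Lemma~\ref{lemmaconf}, $\varphi$ is a conformal diffeomorphism. We pull back the second system by~$\varphi$ and apply Remark~\ref{remconf}. Then both systems live on the same spacetime and
\[ \A^1_\Omega = \A^2_\Omega \qquad \text{for all~$\Omega$}\:. \]
The price is that~$Y_2$ has been multiplied by a positive function. We will see in Step~\ref{steporder} that this function equals one.

\begin{Step} \label{stepdiff}
There is a differential operator~$W$ with smooth coefficients, locally of finite order and containing only derivatives along the slices, such that~$\Psi_2 = W \Psi_1$. It maps the smooth solutions of~$\D_1$ bijectively to those of~$\D_2$.
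\end{Step}
\begin{proof}
By Lemma~\ref{lemmarange}, $T := \iota_1 \iota_2^{-1}$ maps~$V^2_\Omega$ onto~$V^1_\Omega$ for every~$\Omega$. Let the data of~$\psi \in V_2$ on~$\Sigma_t$ have support~$K$. By~\eqref{slice}, $T\psi$ is supported in~$J(\Omega)$ for every neighborhood~$\Omega$ of~$K$, and hence in~$J(K)$. So the induced map~$T_t$ on~$C^\infty_0(\Sigma_t)$ does not increase supports. By Peetre's theorem~\cite{peetre}, every such linear map is a differential operator with smooth coefficients and locally finite order.

The order is also locally bounded in~$t$. Namely, let~$K \subset M$ be compact, and let~$r$ be the order of~$T_0$ near~$J(K) \cap \Sigma_0$. Since~$T_t$ arises from~$T_0$ by the time evolutions, energy estimates show that~$T_t$ is bounded from~$H^r$ to~$L^2$ on the data supported in~$K$. Thus it has order at most~$r$ in the interior of~$K$. Applying~$T$ to solutions whose tangential $r$-jets form a local frame, we see that the coefficients are smooth on~$M$.

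Let~$W$ be the formal adjoint of~$T$ on each slice. By~\eqref{pairing}, we have~$(\psi | \Psi_2 u) = (T\psi | \Psi_1 u)$ for all~$\psi \in V_2$ and on every slice. Hence~$\Psi_2 = W \Psi_1$. By completeness, $W$ maps all smooth solutions to smooth solutions. Exchanging the systems gives an operator~$W'$ with~$\Psi_1 = W' \Psi_2$. Again by completeness, $W$ and~$W'$ are inverse to each other on the smooth solutions.
\end{proof}

Fix a point~$x$ and a phase~$\theta$ as in Lemma~\ref{lemmahf}~(ii). The null covector~$\xi(x)$ can be prescribed arbitrarily. Note that~$\nabla \xi$ is symmetric and~$\nabla_\xi \xi=0$. A family of smooth solutions of the form~\eqref{wkb}, with~$b$ solving~\eqref{transport}, will be called a {\em wave with amplitude}~$b$. The next two steps apply to any background.

\begin{Step} \label{stepbeta}
Every family of smooth solutions with an expansion~$e^{-i\lambda\theta} \psi_\lambda \sim a_0 + \lambda^{-1} a_1 + \cdots$ near~$x$ is a wave. Two waves with amplitudes~$b$ and~$b'$ satisfy
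\[ \Sl \psi_\lambda | \psi'_\lambda \Sr = \lambda^{-1} \beta(b,b') + \O(\lambda^{-2}) \]
near~$x$, where
\begin{equation} \label{beta}
\beta(b,b') = \dv X - 2\, \Sl b | Y \sxi b' \Sr \:,\qquad X^j = i\, \Sl b | \gamma^j \sxi b' \Sr \:.
\end{equation}
\end{Step}
\begin{proof}
The Dirac equation gives~$\sxi a_0=0$ and~$\sxi a_1 = \D a_0$. With~$\slashed{\nabla} = \gamma^j \nabla_j$, the anti-commutation relations yield
\begin{equation} \label{anti}
\slashed{\nabla} \circ \sxi + \sxi \circ \slashed{\nabla} = 2\, \nabla_\xi + \dv \xi \:.
\end{equation}
Since~$\sxi \D a_0 = \sxi^2 a_1 = 0$, it follows that~$a_0$ solves~\eqref{transport}. Let~$b$ be the solution of~\eqref{transport} which equals~$\gamma(dt)\, a_0/(2 g(dt,\xi))$ on the slice through~$x$. Then~$\sxi b$ and~$a_0$ solve~\eqref{transport} with the same initial data, so that~$a_0 = \sxi b$.

As~$\sxi^2=0$, the term~$\Sl a_0 | a_0' \Sr$ vanishes. The coefficient of~$\lambda^{-1}$ is
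\[ \Sl a_0 | a_1' \Sr + \Sl a_1 | a_0' \Sr = \Sl b | \D (\sxi b') \Sr + \Sl \D (\sxi b) | b' \Sr \:. \]
By~\eqref{anti} and~\eqref{transport}, we have~$\slashed{\nabla}(\sxi b) = -\sxi \slashed{\nabla} b$. Hence this coefficient equals
\[ i\, \Sl b | \gamma^j \nabla_j (\sxi b') \Sr + i\, \Sl \nabla_j b | \gamma^j \sxi b' \Sr - 2\, \Sl b | Y \sxi b' \Sr \:, \]
which is~\eqref{beta}.
\end{proof}

Let~$h_0=1$, and let~$h_1,h_2,h_3$ be real functions near~$x$ with independent differentials which are constant along the integral curves of~$\xi$. If~$b$ solves~\eqref{transport}, then so does~$h_l b$.

\begin{Step} \label{stepnondeg}
If~$\beta(b, h_l b)=0$ near~$x$ for~$l=0,\ldots,3$, then~$\sxi b=0$ near~$x$.
\end{Step}
\begin{proof}
Let~$X$ be the vector field in~\eqref{beta} for~$b'=b$. Since~$\beta(b,h_l b) = h_l\, \beta(b,b) + X(h_l)$, we have~$X = \tau \xi$ with a function~$\tau$. The transport equation gives~$\nabla_\xi X = -(\dv \xi) X$. This means that~$\xi(\tau) + \tau \dv \xi=0$, that is, $\dv X=0$. By~\eqref{beta}, it follows that~$\Sl Y^{1/2} b \,|\, \sxi\, Y^{1/2} b \Sr=0$. The form~$\Sl \cdot | \sxi\, \cdot \Sr$ is semi-definite, being a limit of definite forms. Therefore~$\sxi\, Y^{1/2} b=0$, and thus~$\sxi b=0$.
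\end{proof}

We now use the algebras themselves, and not only their ranges.

\begin{Step}
For every open set~$O$ and every~$f \in C^\infty_0(O,\C)$ there is~$f_0 \in C^\infty_0(O,\C)$ such that
\begin{equation} \label{compare}
\int_M f\, \Sl W\psi_\lambda | W\psi'_\lambda \Sr\, d\mu = \int_M f_0\, \Sl \psi_\lambda | \psi'_\lambda \Sr\, d\mu + \O(\lambda^{-2})
\end{equation}
for all waves~$\psi_\lambda, \psi'_\lambda$ of~$\D_1$ whose expansions hold on~$O$.
\end{Step}
\begin{proof}
Since~$A^2_f \in \A^1_O$, we can write
\[ A^2_f = A^1_{f_0} - \sum_{j=1}^N (A^1_{f_j})^*\, C_j\, A^1_{f'_j} \]
with test functions supported in~$O$ and bounded operators~$C_j$. Taking matrix elements gives
\[ \int_M f\, \Sl W\psi | W\psi' \Sr\, d\mu = \int_M f_0\, \Sl \psi | \psi' \Sr\, d\mu + \sum_{j=1}^N \big\la \Psi_1^*(f_j \psi) \,\big|\, C_j\, \Psi_1^*(f'_j \psi') \big\ra \]
for all smooth physical wave functions~$\psi,\psi'$ of the first system. Both sides are continuous in~$C^\infty$. By completeness, the identity holds for all smooth solutions.

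For a wave with amplitude~$b$ we have
\[ f_j\, \psi_\lambda = -\lambda^{-1}\, \D_1 \big( f_j\, e^{i\lambda\theta}\, b \big) + \O(\lambda^{-1}) \:, \]
where the error is uniform and supported in~$\supp f_j$. Since~$\Psi_1^* \D_1=0$ on test sections, it follows that~$\|\Psi_1^*(f_j \psi_\lambda)\| = \O(\lambda^{-1})$. The same holds for~$f'_j \psi'_\lambda$, so that the sum is~$\O(\lambda^{-2})$.
\end{proof}

\begin{Step} \label{steporder}
$W$ is a bundle isomorphism which intertwines~$\gamma$, $\nabla$ and~$Y$, and~$\varphi$ is an isometry.
\end{Step}
\begin{proof}
Suppose that on some open set~$W$ has order~$r \geq 1$, with principal symbol~$w$ not identically zero. Then~$w \neq 0$ at some non-zero covector of a slice, at a point~$x$. This covector is the restriction of two null covectors~$\xi_\pm$. Since~$\sxi_+ \sxi_- + \sxi_- \sxi_+ = 2g(\xi_+,\xi_-) \neq 0$, the ranges of~$\sxi_\pm$ span the fiber. We can therefore choose a phase~$\theta$ and an amplitude~$b$ with~$w(\xi)\, \sxi b \neq 0$ at~$x$.

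Let~$\psi^l_\lambda$ be waves of~$\D_1$ with amplitudes~$h_l b$. The solutions~$\lambda^{-r} W \psi^l_\lambda$ of~$\D_2$ have expansions with the leading terms~$h_l\, w(\xi)\, \sxi b$. By Step~\ref{stepbeta}, they are waves with amplitudes~$h_l \tilde{b}$, where~$\sxi \tilde{b} = w(\xi)\, \sxi b$. We apply~\eqref{compare} to~$\psi^0_\lambda$ and~$\psi^l_\lambda$, with~$O$ a small neighborhood of~$x$. The right side is bounded, whereas the left side is
\[ \lambda^{2r-1} \int_M f\, \beta_2(\tilde{b}, h_l \tilde{b})\, d\mu + \O(\lambda^{2r-2}) \:. \]
Since~$f$ is arbitrary, $\beta_2(\tilde{b},h_l \tilde{b})$ vanishes on~$O$. Step~\ref{stepnondeg} gives~$\sxi \tilde{b}=0$ at~$x$, a contradiction.

Hence~$W$ has order zero. The same holds for~$W'$, so that~$W$ is a bundle isomorphism. By Lemma~\ref{lemmalocal}, it intertwines~$\gamma$, $\nabla$ and~$Y$. In particular, the ranks agree and~$\tr Y_2 = \tr Y_1$. As both original backgrounds were normalized, the conformal factor is equal to one.
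\end{proof}

\begin{Step}
There is a constant~$c>0$ with~$\Sl W\psi | W\psi' \Sr = c^2\, \Sl \psi | \psi' \Sr$.
\end{Step}
\begin{proof}
The endomorphism~$Z = W^* W$ of~$S_1$ is parallel and commutes with~$\gamma$ and~$Y_1$, and therefore with~$\D_1$. Near a point~$x$ we write~$S_1 = \mathbb{S} \otimes E$. Then~$Z$ acts on~$E$ as a positive Hermitian map with constant eigenvalues. We must show that these eigenvalues coincide.

Recall that Clifford multiplication reverses the chirality, and that spinors of equal chirality are orthogonal for~$\Sl \cdot | \cdot \Sr$. Fix a phase~$\theta$ and a real function~$h$ with~$\xi(h)=0$ such that~$dh(x)$ is spacelike. Let~$\sigma'$ be a solution of~\eqref{transport} in~$\mathbb{S}$ of fixed chirality with~$\sxi \sigma'(x) \neq 0$. Then~$\gamma(dh)\, \sxi \sigma'$ is non-zero at~$x$ and has the chirality of~$\sigma'$. We can thus choose a solution~$\sigma$ of the opposite chirality such that~$X^j := i\, \Sl \sigma | \gamma^j \sxi \sigma' \Sr$ satisfies~$X(h) \neq 0$ at~$x$. Since~$\dv(hX) = h \dv X + X(h)$, after replacing~$\sigma'$ by~$h\sigma'$ if necessary we have~$\dv X \neq 0$ at~$x$.

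For each eigenvalue~$z$ of~$Z$, choose a unit section~$e$ of the corresponding eigenbundle in~$E$ with~$\nabla_\xi e=0$. Let~$\psi_\lambda, \psi'_\lambda$ be waves with the amplitudes~$b = \sigma \otimes e$ and~$b' = \sigma' \otimes e$. The mass term in~\eqref{beta} vanishes by chirality. Hence~$\beta(b,b') = \dv X$, independently of~$z$. Moreover, $Z\psi'_\lambda$ is a wave with amplitude~$z b'$. Let~$O$ be a neighborhood of~$x$ on which these finitely many expansions hold, and choose~$f \in C^\infty_0(O,\C)$ with~$\int f \dv X\, d\mu \neq 0$. The coefficient of~$\lambda^{-1}$ in~\eqref{compare} gives
\[ z \int_M f \dv X\, d\mu = \int_M f_0 \dv X\, d\mu \:. \]
The function~$f_0$ does not depend on~$z$. Therefore~$Z$ has only one eigenvalue~$c^2$.
\end{proof}

The pair~$(\varphi, W/c)$ is an isomorphism of backgrounds, and Step~\ref{stepdiff} gives~\eqref{main}. Theorem~\ref{thmmain} is proved. \qed

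\section{Proof of the Reconstruction from the Haag--Kastler Net} \label{appHK}
Here we prove Theorem~\ref{thmHK}. We use that all representations of the CAR algebra are faithful, and that~$\alpha$ is isometric.

\begin{Step}
The map~$\varphi$ is a conformal diffeomorphism.
\end{Step}
\begin{proof}
Let~$x \neq y$ lie on a light ray of~$M_1$, and let~$O \ni x$ and~$O' \ni y$ be regions. Cutting off the data of a beam on the slice through~$x$, we obtain for large~$\lambda$ a unit vector~$\psi \in V_O$ with~$\psi(y) \neq 0$. By~\eqref{green}, $\psi$ is not orthogonal to~$V_{O'}$. Hence there is a unit vector~$\psi' \in V_{O'}$ which is neither orthogonal nor parallel to~$\psi$, and then~$[n(\psi),n(\psi')] \neq 0$. Thus~$\varphi(O)$ and~$\varphi(O')$ are not spacelike separated. As~$O$ and~$O'$ are arbitrary, $\varphi(x)$ and~$\varphi(y)$ are causally related. The same holds for~$\varphi^{-1}$, and Lemma~\ref{lemmaconf} applies.
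\end{proof}

By Remark~\ref{remconf}, we may again assume that the spacetimes coincide and that~$\varphi$ is the identity. For~$f \in \h_2$ let~$B(f) = a(f) + a^*(f)$, so that~$\{B(f),B(f')\} = 2 \operatorname{Re} (f|f')$. The factor~$\mathfrak{M}$ generated by these operators is graded by the phase rotation through the angle~$\pi$. We set~$\delta_f Q = [B(f),Q]$ for even~$Q$ and~$\delta_f Q = \{B(f),Q\}$ for odd~$Q$. The~$\delta_f$ are mutually anti-commuting graded derivations, real-linear in~$f$, of norm at most~$2\|f\|$. We will use repeatedly that
\begin{equation} \label{constants}
\delta_f Q=0 \text{ for all~$f$} \qquad \Longrightarrow \qquad Q \in \C \:.
\end{equation}
Indeed, the even part of~$Q$ is central. The odd part anti-commutes with all odd elements, in particular with its own adjoint, and hence vanishes.

Fix a unit vector~$\psi \in V_1$ and a slice~$\Sigma$, and identify solutions with their data on~$\Sigma$. The operator~$Q := \alpha(n(\psi))$ is a projection, different from~$0$ and~$1$, which is invariant under the phase rotations. We introduce the alternating forms
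\[ \Theta_p(f^1,\ldots,f^p) := \delta_{f^1} \cdots \delta_{f^p} Q \:. \]

\begin{Step} \label{stepthree}
$\Theta_p$ vanishes if three of its arguments are carried by pairwise disjoint Borel sets.
\end{Step}
\begin{proof}
It suffices to consider~$p=3$. By inner regularity and linearity, we may assume that the~$f^l$ are supported in pairwise disjoint, small closed coordinate balls~$K_l$. Write~$\psi = \psi_1+\psi_2+\psi_3$ with~$\psi_j \in V_1$ and~$\supp \psi_j \cap K_l = \varnothing$ for~$l \neq j$. Given~$i$ and~$j$, choose~$l \notin \{i,j\}$. Since~$\Sigma \setminus K_l$ is connected, some region disjoint from~$J(K_l)$ contains the supports of~$\psi_i$ and~$\psi_j$. Hence~$\delta_{f^l}$ annihilates~$\alpha(a^*(\psi_i)\, a(\psi_j))$. Summing over~$i$ and~$j$ gives the claim.
\end{proof}

\begin{Step}
$\Theta_5=0$.
\end{Step}
\begin{proof}
Let~$\|f^i\| \leq 1$ and~$\eta>0$. Partition~$\Sigma$ into finitely many Borel sets such that the restrictions~$f^i_j$ of~$f^i$ to these sets have norm at most~$\eta$, and expand~$\Theta_5$ multilinearly. By Step~\ref{stepthree}, a tuple~$(j_1,\ldots,j_5)$ can contribute only if some value~$j$ occurs at least three times. Let~$I$ be the set of its positions. The terms with given~$I$ and~$j$ add up to~$\Theta_5$ evaluated on~$f^i_j$ for~$i \in I$ and on~$f^i - f^i_j$ for~$i \notin I$. The norm of this sum is at most~$2^5 \prod_{i \in I} \|f^i_j\|$. By the Schwarz inequality, the sum over~$j$ is at most~$2^5 \eta$. There are only finitely many sets~$I$, and~$\eta$ is arbitrary.
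\end{proof}

\begin{Step}
$\Theta_4=0$ and~$\Theta_3=0$, and~$\Theta_2$ is scalar-valued.
\end{Step}
\begin{proof}
By~\eqref{constants}, $\Theta_4$ is scalar-valued. Let~$e_1,\ldots,e_n$ be orthonormal for~$\operatorname{Re}(\cdot|\cdot)$. The conjugations by the selfadjoint unitaries~$B(e_i)$ are commuting involutions. Decompose~$Q = \sum_I Q_I$, where~$Q_I$ anti-commutes with~$B(e_i)$ for~$i \in I$ and commutes with it otherwise. Averaging~$Q^*Q$ over the group generated by these involutions gives~$\sum_I Q_I^* Q_I \leq 1$. For~$L = \{i_1<\cdots<i_p\}$ one computes
\[ \Theta_p(e_{i_1},\ldots,e_{i_p}) = 2^p\, B(e_{i_1}) \cdots B(e_{i_p}) \sum_{I \supset L} Q_I \:. \]
Since~$\Theta_p=0$ for~$p \geq 5$, downward induction shows that~$Q_I=0$ for~$|I| \geq 5$. Taking~$p=4$, we conclude that
\[ \sum_{i_1<\cdots<i_4} \big| \Theta_4(e_{i_1},\ldots,e_{i_4}) \big|^2 \leq 2^8 \:. \]
Thus~$\Theta_4$ is Hilbert--Schmidt and has a square integrable kernel on~$\Sigma^4$. By Step~\ref{stepthree}, this kernel vanishes almost everywhere on the set of pairwise distinct points, which has full measure. Hence~$\Theta_4=0$. By~\eqref{constants}, the odd operator~$\Theta_3$ vanishes, and~$\Theta_2$ is scalar.
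\end{proof}

\begin{Step}
There is a unit vector~$e \in \h_2$ with~$Q=n(e)$ or~$Q=1-n(e)$.
\end{Step}
\begin{proof}
Write~$\vartheta_{ij} = \Theta_2(f^i,f^j)$. Applying four derivations to~$Q^2=Q$ gives the Pl\"ucker relation
\[ \vartheta_{12} \vartheta_{34} - \vartheta_{13} \vartheta_{24} + \vartheta_{14} \vartheta_{23} = 0 \:. \]
Hence the bounded, real-valued alternating form~$i\Theta_2$ is the wedge product of two linear forms. Consequently, there are real-orthonormal vectors~$e,e'$ and~$s \in \R$ such that~$Q - i s B(e) B(e')$ is annihilated by any two derivations. By~\eqref{constants}, this difference is a scalar. Since~$Q$ is a non-trivial projection, $2Q = 1 \pm i B(e) B(e')$. The invariance under phase rotations shows that the real plane spanned by~$e$ and~$e'$ is a complex line, so that~$e' = \pm i e$. It remains to note that~$i B(e) B(ie) = 2 n(e)-1$.
\end{proof}

We can now complete the proof. A computation in the CAR algebra over a two-dimensional space gives
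\[ \|n(e)-n(e')\|^2 = 1 - |(e|e')|^2 \qquad \text{and} \qquad \|n(e) + n(e') - 1\| = 1 \]
for all unit vectors~$e,e'$. Since the unit sphere of~$V_1$ is connected, the second identity shows that the same alternative occurs for all~$\psi$. By the first identity, the map~$\C\psi \mapsto \C e$ preserves transition probabilities and extends by continuity to all rays of~$\h_1$. Wigner's theorem, which does not require surjectivity~\cite{geher}, states that such a map is induced by a linear or anti-linear isometry~$W : \h_1 \to \h_2$.

If on some slice~$f$ is supported in a small closed ball disjoint from the support of~$\psi$, then as in Step~\ref{stepthree} the operator~$B(f)$ commutes with~$n(W\psi)$. This means that~$(f|W\psi)=0$. Hence~$W$ does not increase supports. By Lemma~\ref{lemmalocal}, it is an injective bundle map intertwining~$i\gamma$, $\nabla$ and~$Y$. The same argument for~$\alpha^{-1}$ shows that the ranks agree, so that~$W$ is bijective. As in Step~\ref{steporder}, the normalization implies that~$\varphi$ is an isometry.

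Finally, let~$\psi,\psi' \in V_1$ be orthonormal. By polarization, $\alpha$ maps~$a^*(\psi)\, a(\psi')$ to~$\pm a^*(W\psi)\, a(W\psi')$ if~$W$ is linear, and to~$\pm a^*(W\psi')\, a(W\psi)$ if~$W$ is anti-linear. Since~$\alpha$ preserves the relation~$[n(\psi), a^*(\psi) a(\psi')] = a^*(\psi) a(\psi')$, the map~$W$ is linear in the first alternative and anti-linear in the second. Theorem~\ref{thmHK} is proved. \qed

\end{document}
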